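\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\st}{\mathrm{st}}

\begin{document}
\title{Sharp Bounds on Age-Optimality in Multihop Networks\\
with Arbitrary Transmission Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a multihop network with exponential transmission times, the preemptive
Last-Generated First-Served (LGFS) policy is known to minimize the age of
information at all nodes at once. We determine how much of this theorem survives
for arbitrary transmission time distributions, keeping the topology and the
arrivals arbitrary. We construct a distributed multiscale LGFS policy whose joint
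age process is stochastically smaller than that of every causal policy in a slowed
copy of the network. In that copy, transmission times are rounded up to their
$\delta$-quantile and multiplied by $(1+o(1))\ln(1/\delta)/\ln\ln(1/\delta)$.
Without any slowdown, in a network with $M$ links, the policy brings the average
age of every node within a factor $(1+o(1))\ln M/\ln\ln M$ of that node's own
optimum. Both factors are best possible, including the leading constant. Thus no
policy guarantees a constant factor at all nodes, even for New-Better-than-Used
transmission times. We also find the best factor for each individual distribution,
up to absolute constants.
\end{abstract}

\section{Introduction}
Many networks carry a stream of updates from one source to a large number of
users, each of whom cares only about the latest update. Freshness at a user is
measured by the \emph{age of information} \cite{KYG}, the difference between the
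current time and the largest time stamp that the user has received.

Bedewy, Sun and Shroff \cite{BSS17} proved that, when transmission times are
exponential, the preemptive Last-Generated First-Served (LGFS) policy
stochastically minimizes the age processes of all nodes among all causal policies,
for any topology and any arrivals. Their results for other distributions need
extra hypotheses. Non-preemptive LGFS is optimal if the competing policies are
non-preemptive and work-conserving \cite{BSS17}. It is within an additive gap of
the optimal average age if the distributions are New-Better-than-Used (NBU) and
every node has only one incoming link \cite[Theorem~2]{BSS19}. We know of no
comparable guarantee against all causal policies for a general topology with
non-exponential links.

Preemption under general distributions has been optimized for a single link; see
\cite{Champati,Akar,Li}. For networks, the age under \emph{fixed} renewal update
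processes was analyzed in \cite{Kaswan,Srivastava}, and Maranzatto and Michelen
\cite{MM} expressed the age in Poisson gossip networks through first-passage
percolation. We use a percolation comparison as well. The idea of mixing
geometrically growing time scales in a restart rule is due to Luby, Sinclair and
Zuckerman \cite{LSZ}; see also \cite{Scaman}. There it compensates for an unknown
distribution. Here the distribution is known, and the difficulty is that different
nodes want the same link to use different timeouts. A node fed by many parallel
routes prefers short timeouts, because one of the routes will be lucky. A node fed
by few routes prefers long ones.

This paper measures the cost of that conflict. The contributions are as follows.
\begin{itemize}
\item We extend the stochastic ordering theorem of \cite{BSS17} to all
transmission time distributions, at the price of slowing the competitor's links by
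a factor that does not depend on the topology (Theorem~\ref{thm1}). This is a
comparison with speed augmentation in the sense of \cite{KP}.
\item With no slowdown, the same policy is within a factor
$(1+o(1))\ln\omega/\ln\ln\omega$ of the optimal average age at all nodes
simultaneously (Theorem~\ref{thm2}). Here $\omega$, which is at most the number of
links, is the largest size of a minimal cut.
\item No causal policy, even a centralized one, improves either factor or its
leading constant (Theorem~\ref{thm3}).
\item For each distribution, an explicit index gives the best factor up to
absolute constants (Theorems~\ref{thm2} and~\ref{thm4}). For gamma transmission
times with shape $\alpha>1$ and $M$ links, it is $\Theta((\ln M)^{1/\alpha})$.
\end{itemize}

\section{Model and Formulation}
\subsection{Notations and Definitions}
For random vectors, $\mathbf X\le_\st\mathbf Y$ means that
$\E f(\mathbf X)\le\E f(\mathbf Y)$ for all bounded non-decreasing $f$. Two
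processes are so ordered if all their finite-dimensional distributions are
\cite{SS}. We write $x^+=\max\{x,0\}$ and $x\wedge y=\min\{x,y\}$, and we set
$1/\infty=0$.

For a distribution function $F$ on $(0,\infty)$, let
\[
H(x)=-\ln(1-F(x)),\qquad r(x)=\sup_{0<y\le x}\frac{H(y)}{y},\qquad
\xi(\delta)=\inf\{x:F(x)>\delta\}.
\]
Thus $r(x)$ is the best rate of accumulating hazard with timeouts of at most $x$.
The law $F$ is NBU if $H(x+y)\ge H(x)+H(y)$ for all $x,y$. We call $F$
\emph{regular} if $F(x)=O(x)$ as $x\downarrow0$. All NBU laws are regular. We work
with regular laws and remove this restriction in Remark~\ref{rem:reg}.

\begin{definition}
For regular $F$, $\delta\in(0,1]$ and $A\in\{2,4,8,\dots\}$, put
\begin{equation}\label{eq:J}
J_F(A,\delta)=\sum_{x\in2^{\mathbb Z}:\ \delta<xr(x)\le1}\frac{r(x)-r(x/2)}{r(Ax)},
\qquad
\kappa_F(\delta)=\min_{A}\,\{A+J_F(A,\delta)\}.
\end{equation}
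\end{definition}

Since $xr(x)$ at least doubles when $x$ doubles, the sum has at most
$1+\log_2(1/\delta)$ terms. Any $\log_2A$ consecutive terms add up to at most $1$,
because their numerators telescope to a number no larger than any of their
denominators. Hence, for every regular $F$,
\begin{equation}\label{eq:Jbound}
J_F(A,\delta)\le 2+\frac{\ln(1/\delta)}{\ln A}.
\end{equation}

\subsection{Network Model}
The network is a directed graph with $M$ links, which can operate simultaneously.
Every node is reachable from the gateway, node $0$. The \emph{width} $\omega\le M$
is the largest size, over all nodes $j\neq0$, of an inclusion-minimal set of links
that meets every path from $0$ to $j$. A tree directed away from the gateway has
$\omega=1$.

Packet $i$ is stamped with its generation time $s_i\ge0$ and reaches the gateway
at a time $a_i\ge s_i$. These times are arbitrary and fixed, with finitely many
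arrivals in any bounded interval. Packets may arrive out of order. At time $0$
every node holds a packet with stamp $0$.

A link $e=(i,j)$ may start an \emph{attempt} with any packet that node $i$ has
received. The attempt delivers the packet to $j$ once it has received an amount of
service $X_e\sim F_e$, its transmission time. Transmission times are independent
over attempts and links, and are not observed in advance. A link serves at most
one attempt at a time.

\subsection{Scheduling Policy}
Let $\Pi$ be the set of all causal policies that make finitely many decisions in
bounded time. Such a policy may be randomized and centralized, may know the
arrival times in advance, and may store any number of packets. It may idle, and it
may suspend, resume or abandon attempts. Policies with finite buffers are
included. Our own policy stores one packet per node and never resumes an attempt.
It may make several attempts with the same packet, but for NBU laws this is not
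needed (Remark~\ref{rem:nbu}).

\subsection{Performance Metric}
Let $U_{j,\pi}(t)$ be the largest stamp received by node $j$ by time $t$ under
policy $\pi$. The age is $\Delta_{j,\pi}(t)=t-U_{j,\pi}(t)$, and
$\mathbf\Delta_\pi$ denotes the joint age process of all nodes. The age $\Delta_0$
at the gateway does not depend on the policy. Define
\[
\bar\Delta_{j,\pi}(T)=\frac1T\,\E\int_0^T\Delta_{j,\pi}(t)\,dt,
\qquad
\Gamma_T(\pi)=\max_j\frac{\bar\Delta_{j,\pi}(T)}
{\inf_{\pi'\in\Pi}\bar\Delta_{j,\pi'}(T)} .
\]
The benchmark $\pi'$ may be tailored to the node $j$. For exponential links,
preemptive LGFS has $\Gamma_T=1$ \cite{BSS17}.

\section{Age-optimality Results}
We first describe the policy, then give its guarantees, and finally show that they
cannot be improved.

\subsection{The Multiscale LGFS Policy}
The policy has parameters $\delta\in(0,1]$ and $\eta\in\{2^{-4},2^{-5},\dots\}$,
and a parameter $A_e\in\{2,4,\dots\}$ for each link. The links act independently,
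so we fix one and drop its index.

Let $x_0$ be the largest element of $2^{\mathbb Z}$ with $x_0r(x_0)\le\delta$. Put
$x_k=2^kx_0$ and $c_k=Ax_k/\eta$. Let $\ell\ge0$ be the largest index with
$x_\ell r(x_\ell)\le1$, and let $L=\ell+d$, where $2^d=\eta^{-3}$. For $k\ge1$,
the \emph{cells of level $k$} are the intervals $[nc_k,(n+1)c_k]$, $n=0,1,\dots$

Choose a timeout $y_k\le Ax_k=\eta c_k$ with $H(y_k)/y_k\ge(1-\eta)r(Ax_k)$. To
use a level-$k$ cell as a \emph{slot}, the link makes $\lfloor c_k/y_k\rfloor$
consecutive attempts in it. Each attempt carries the freshest available packet and
is abandoned if it has not finished after $y_k$ units of time. The slot is
\emph{successful} if some attempt finishes. This has probability
\begin{equation}\label{eq:p}
p_k=1-e^{-\lfloor c_k/y_k\rfloor H(y_k)}\ \ge\ 1-e^{-(1-\eta)^2c_kr(Ax_k)} .
\end{equation}

Set $\rho_0=0$, $\rho_k=\rho_\ell$ for $\ell<k\le L$, and $\rho_k=r(x_k)$ for all
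other $k\ge1$. Let $W_0=A\eta^{-5}$. For $1\le k\le L$, let
\[
w_k=\begin{cases}
c_k(\rho_k-\rho_{k-1})/p_k,&k\le\ell,\\
\eta W_\ell,&k=\ell+1,\\
0,&k>\ell+1,
\end{cases}
\qquad W_k=W_{k-1}+w_k,\qquad u_k=(1-\eta)\frac{w_k}{W_k}.
\]

\medskip
\noindent\textbf{Algorithm 1.} \textsc{Run}$(I)$, for a cell $I$ of level $k$.
\begin{enumerate}
\item If $k\le L$: with probability $u_k$, use $I$ as a slot. Otherwise call
\textsc{Run} on the two halves of $I$ in turn, or do nothing if $k=1$.
\item If $k>L$: call \textsc{Run} on the first half of $I$. If this produces a
successful slot, call \textsc{Run} on the second half. Otherwise use the second
half as a slot.
\end{enumerate}
For $k\ge L$, \textsc{Run}$([0,c_{k+1}])$ begins with \textsc{Run}$([0,c_k])$.
These calls therefore define one causal policy on $[0,\infty)$. We call it
\emph{multiscale LGFS} and denote it by $P$. Its performance is governed by
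\begin{equation}\label{eq:K}
K=\max_e\big\{(1+7\eta)J_{F_e}(A_e,\delta)+3\eta^{-5}A_e\big\}.
\end{equation}

Two choices of parameters are useful. Let $\lambda=\ln(1/\delta)$ be large. Take
every $A_e$ within a factor $2$ of $\lambda/\ln^2\lambda$, and take $\eta$ within
a factor $2$ of $(\ln\lambda)^{-1/6}$. By \eqref{eq:Jbound}, uniformly over the
laws,
\begin{equation}\label{eq:Kuniv}
K\le(1+o(1))\frac{\ln(1/\delta)}{\ln\ln(1/\delta)}\qquad(\delta\to0).
\end{equation}
Alternatively, take $\eta=1/16$ and let $A_e$ attain the minimum in \eqref{eq:J}.
Then
\begin{equation}\label{eq:Klaw}
K\le3\cdot16^5\max_e\kappa_{F_e}(\delta).
\end{equation}

\subsection{General Transmission Time Distributions}
For $\delta<1$, the \emph{$(K,\delta)$-slowed network} has the same graph and the
same arrivals, but link $e$ has transmission times $K\max\{X_e,\xi_e(\delta)\}$.
The rounding affects at most a fraction $\delta$ of the attempts. Write
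$\mathbf\Delta^{K,\delta}_\pi$ for the age process of policy $\pi$ in this
network.

\begin{theorem}\label{thm1}
Let $\delta<1$, and let $K$ be given by \eqref{eq:K}. For every topology, all
generation and arrival times, all regular laws $F_e$, and every causal policy
$\pi$ for the slowed network,
\begin{equation}\label{eq:thm1}
\mathbf\Delta_P\le_\st\mathbf\Delta^{K,\delta}_\pi .
\end{equation}
Moreover, $\E g(\mathbf\Delta_P)\le\E g(\mathbf\Delta^{K,\delta}_\pi)$ for every
non-negative non-decreasing measurable functional $g$ of the age process over a
finite horizon. The parameters can be chosen so that $K$ satisfies either
\eqref{eq:Kuniv} or \eqref{eq:Klaw}.
\end{theorem}
\begin{proof}See Appendix~\ref{app1}.\end{proof}

As in \cite{BSS17}, the ordering is joint over all nodes and all times, and the
size of the network plays no role. The next result compares policies in the
\emph{same} network.

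\begin{theorem}\label{thm2}
For every network of width $\omega$ with regular laws, all generation and arrival
times, every $\pi\in\Pi$, every node $j$ and every $T>0$,
\begin{equation}\label{eq:thm2}
\bar\Delta_{j,P}(T)-\bar\Delta_0(T)\le
Ke^{\delta\omega}\big(\bar\Delta_{j,\pi}(T)-\bar\Delta_0(T)\big).
\end{equation}
Consequently, each of the following holds for a suitable choice of parameters:
\begin{enumerate}
\item[(a)] $\Gamma_T(P)\le(1+o(1))\ln\omega/\ln\ln\omega$ as $\omega\to\infty$,
uniformly over graphs, laws, arrivals and $T$;
\item[(b)] $\Gamma_T(P)\le C\max_e\kappa_{F_e}(1/\omega)$, where $C$ is an
absolute constant.
\end{enumerate}
Both statements also hold with $M$ in place of $\omega$.
\end{theorem}
\begin{proof}See Appendix~\ref{app2}.\end{proof}

By (b) and \eqref{eq:Jbound}, the factor is bounded on networks of bounded width,
and in particular on trees, whatever their depth and their distributions. The
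policy does not depend on $T$, so \eqref{eq:thm2} also bounds long-run average
ages.

\begin{remark}\label{rem:reg}
A link with an irregular law can run the policy designed for the regular law of
$\max\{X,\varepsilon\}$, treating an attempt that finishes before $\varepsilon$ as
finishing at $\varepsilon$. For $0<\varepsilon\le\xi(\delta)$ the slowed network
is unchanged. Hence Theorem~\ref{thm1} with \eqref{eq:Kuniv} holds for \emph{all}
laws on $(0,\infty)$. Theorem~\ref{thm2}(a) also holds for all laws; see the end
of Appendix~\ref{app2}.
\end{remark}

\begin{remark}\label{rem:nbu}
An NBU link never has to send a packet twice. At the start of a slot, let it start
a new attempt only if there is a packet fresher than all those it has tried.
Otherwise it continues its current attempt, or idles if that attempt has finished.
Given the past, the freshest packet has crossed the link by the end of the slot
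with probability at least $F(c_k)\ge p_k$. Using an extra coin, the link declares
the slot successful on a sub-event of conditional probability exactly $p_k$. The
successful slots then have the same joint law as before, and the proofs use
nothing else about $P$.
\end{remark}

\subsection{Matching Lower Bounds}
\begin{theorem}\label{thm3}
Let $\varepsilon>0$.
\begin{enumerate}
\item[(a)] For every sufficiently large $M$, there is a two-hop network with at
most $M$ links, NBU transmission times and periodic arrivals such that, for all
large $T$ and all $\pi\in\Pi$,
\[
\Gamma_T(\pi)\ge(1-\varepsilon)\frac{\ln M}{\ln\ln M}.
\]
\item[(b)] For every sufficiently small $\delta$, there is a two-hop NBU network
in which no causal policy can take the place of $P$ in \eqref{eq:thm1} with
$K\le(1-\varepsilon)\ln(1/\delta)/\ln\ln(1/\delta)$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app3}.\end{proof}

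The best factor that can be guaranteed at all nodes of every $M$-link network is
therefore $(1+o(1))\ln M/\ln\ln M$. The dependence on the distribution in
Theorem~\ref{thm2}(b) is also tight.

\begin{theorem}\label{thm4}
For every regular $F$ and every $M\ge3$, there is a network with periodic arrivals
and at most $M$ links, each having law $F$ or a constant transmission time, such
that $\Gamma_T(\pi)\ge\kappa_F(1/M)/503$ for all large $T$ and all $\pi\in\Pi$.
\end{theorem}
\begin{proof}See Appendix~\ref{app4}.\end{proof}

A constant transmission time has $J=0$ and $\kappa=2$. Hence, over networks built
from such links and links of law $F$, the best factor is $\Theta(\kappa_F(1/M))$,
with constants independent of $F$. The benchmark policies in both lower bounds
need not send a packet twice on a link, so the bounds remain valid if this is
forbidden.

\section{Examples}
If $H(y)/y$ is non-increasing, as for exponential, hyperexponential and Lomax
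laws, then $r$ is constant and $\kappa_F=2$. For a shifted exponential law,
$r(x)=\mu(1-c/x)^+$. With $A=2$, every denominator in \eqref{eq:J} is at least
$\mu/2$ and the numerators add up to at most $\mu$, so $\kappa_F\le4$. For all
these laws, multiscale LGFS is within an absolute constant of optimal on every
topology.

For a gamma or Weibull law with shape $\alpha>1$, we have $r(x)\sim cx^{\alpha-1}$
as $x\downarrow0$. Fix a small $x^*$. Each term of \eqref{eq:J} with $Ax\le x^*$
is $\Theta(A^{1-\alpha})$, and there are
$(\alpha^{-1}\log_2(1/\delta)-\log_2A)^++O(1)$ such terms. The other terms add up
to $O(1)$. Minimizing over $A$ gives
\[
\kappa_F(1/M)=\Theta\big((\ln M)^{1/\alpha}\big).
\]
So even for Erlang-2 transmission times the best factor is unbounded, and its
order is $\sqrt{\ln M}$.

\section{Conclusion}
Exponential transmission times allow one policy to be optimal for all nodes. For
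general distributions the nodes compete over the timeouts of shared links. In the
worst case this costs a factor $(1+o(1))\ln M/\ln\ln M$, and a distributed policy
attains that factor. The absolute constants in our bounds are large and have not
been optimized. For exponential links, and for NBU links on trees, the results of
\cite{BSS17,BSS19} remain numerically sharper.

\appendices
\section{Proof of Theorem~\ref{thm1}}\label{app1}
We place a family of randomly marked cells between the two policies. Every
delivery of the competitor will span a marked cell, and every marked cell will
contain a successful slot of $P$. The successful slots of a link do not depend on
the packets, and they are independent across links.

Fix a link. Let $k^*$ be the first level with $\rho_k=\infty$, and let
$k^*=\infty$ if there is none. Note that $k^*>L$.

\begin{definition}
In a \emph{$\theta$-marking}, each cell of level $k<k^*$ receives an independent
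Poisson number of marks with mean $\theta c_k(\rho_k-\rho_{k-1})$, and every cell
of level $k^*$ is marked. A marking is \emph{covered} if every marked cell
contains a successful slot.
\end{definition}

The marks on a level-$k$ cell and its subcells have total mean $\theta c_k\rho_k$.
The main step is the following lemma.

\begin{lemma}\label{lem:key}
There is a $\theta$ with $1/\theta\le(1+7\eta)J_F(A,\delta)+2\eta^{-5}A$ such
that, for every $T$, the slots of $P$ can be coupled with a covered
$\theta$-marking of the cells in $[0,T]$.
\end{lemma}

Its proof uses two facts about Poisson processes. Additional independent
randomness is allowed throughout.

\begin{lemma}\label{lem:poi}
Let $\Phi$ be a Poisson process on a finite set, with total mean $\Lambda<\infty$.
\begin{enumerate}
\item[(a)] Let $\mathcal E$ be an event of probability $u$ that is independent of
$\Phi$, and let $0\le\gamma\le1-ue^\Lambda$. Then
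\begin{equation}\label{eq:dil}
1-e^{-\gamma\Lambda}\le(1-u)(1-e^{-\Lambda}).
\end{equation}
From $(\Phi,\mathcal E)$ one can construct a Poisson process
$\Phi'\subseteq\Phi$, with $\gamma$ times the intensity, that is empty on
$\mathcal E$.
\item[(b)] Let $V\subseteq\{\Phi=\emptyset\}$ have probability $v$. For each
$u\in[ve^\Lambda,1]$, there is an event $\mathcal E\supseteq V$ of probability $u$
that is independent of $\Phi$. In particular, if $v\le e^{-\Lambda-\mu}$, there is
a Poisson variable of mean $\mu$, independent of $\Phi$, that vanishes on $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have
$e^{-\gamma\Lambda}\ge e^{-\Lambda}(1+u\Lambda e^\Lambda)\ge
e^{-\Lambda}+u(1-e^{-\Lambda})$, which is \eqref{eq:dil}. We may assume
$\gamma\Lambda>0$. Let $N=|\Phi|$, and let $N'$ be Poisson with mean
$\gamma\Lambda$. The ratio $\Prob(N=n)/\Prob(N'=n)$ is non-decreasing in $n$, so
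\[
\Prob(N'\ge n\mid N'\ge1)\le\Prob(N\ge n\mid N\ge1).
\]
With \eqref{eq:dil}, this gives $N'\le_\st N1_{\mathcal E^c}$. Generate
$N'\le N1_{\mathcal E^c}$ from $(N,\mathcal E)$. Given $N$, the points of $\Phi$
in random order are i.i.d. Let $\Phi'$ consist of the first $N'$ of them.

(b) Given $\Phi$, the event $V$ has probability $ve^\Lambda$ or $0$. Enlarge it to
an event of conditional probability exactly $u$. For the last claim, take
$u=e^{-\mu}$. Let the variable be $0$ on $\mathcal E$, and otherwise draw it
independently from the Poisson law conditioned to be positive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $v_k$ be the probability that \textsc{Run} produces no successful slot in a
level-$k$ cell, and let $v_0=1$. We show by induction on $k$ that \textsc{Run} on
a level-$k$ cell can be coupled with a covered $\theta_k$-marking of that cell and
its subcells.

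\emph{Step 1: levels $k\le L$.} Put $\theta_k=(1-\eta)/W_k$ for $0\le k\le L$.
Note that
\begin{equation}\label{eq:small}
c_k\rho_k\le c_L\rho_L=2^dc_\ell\rho_\ell\le A\eta^{-4}=\eta W_0 .
\end{equation}
Take independent executions of \textsc{Run} on the two halves, with their covered
$\theta_{k-1}$-markings. For $k=1$ there are no slots and no marks. The total mean
is $\Lambda=\theta_{k-1}c_k\rho_{k-1}\le\eta$, and covering implies
$v_{k-1}^2\le e^{-\Lambda}$.

Let $\mathcal E$ be the independent event that the cell is used as a slot instead.
Since $(1-\eta)e^\eta\le1$,
\[
\gamma:=\theta_k/\theta_{k-1}=1-w_k/W_k\le1-u_ke^\Lambda .
\]
Lemma~\ref{lem:poi}(a) gives a $\theta_k$-marking of the proper subcells that is
empty on $\mathcal E$, and is therefore covered. By \eqref{eq:dil},
\[
1-v_k\ge u_kp_k+(1-u_k)(1-e^{-\Lambda})\ge u_kp_k+1-e^{-\gamma\Lambda}.
\]
Hence $v_k\le e^{-\gamma\Lambda}(1-u_kp_k)\le e^{-\gamma\Lambda-u_kp_k}$. Also
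$u_kp_k=\theta_kw_kp_k\ge\theta_kc_k(\rho_k-\rho_{k-1})$. Apply
Lemma~\ref{lem:poi}(b), with $V$ the event of no successful slot, to obtain the
marks on the cell itself.

\emph{Step 2: estimates for the higher levels.} For $k>\ell$ we have
$c_kr(Ax_k)\ge A/\eta$, so $p_k\ge1/2$ by \eqref{eq:p}. A level-$L$ cell consists
of $2^{d-1}$ independently run cells of level $\ell+1$, and $u_{\ell+1}\ge\eta/2$.
Thus
\[
v_L\le(1-\eta/4)^{2^{d-1}}\le e^{-1/(8\eta^2)}\le e^{-2/\eta}.
\]
For $k>L$ we have $v_k=v_{k-1}(1-p_{k-1})$. By \eqref{eq:p} and
$Ax_{k-1}\ge x_k$,
\begin{equation}\label{eq:void}
v_k\le v_{k-1}\min\{1/2,\ e^{-c_k\rho_k/4}\}.
\end{equation}
For $L\le k<k^*$, define
\[
\epsilon_k=v_ke^{2\theta_kc_k\rho_k},\qquad \theta_{k+1}=(1-\epsilon_k)\theta_k .
\]
By \eqref{eq:small}, $\epsilon_L\le e^{2\eta}v_L$. For $k>L$, \eqref{eq:void} and
$\theta_k\le1/8$ give $\epsilon_k\le v_{k-1}\le2^{L+1-k}v_L$. Therefore
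$\sum_k\epsilon_k\le4e^{-2/\eta}\le\eta$, and every $\theta_k$ is at least
\[
\theta:=(1-\eta)\theta_L .
\]

\emph{Step 3: levels $L<k\le k^*$.} Take independent executions of \textsc{Run} on
the two halves, with covered $\theta_{k-1}$-markings $\Phi_1$ and $\Phi_2$. Each
has total mean $\Lambda=\theta_{k-1}c_{k-1}\rho_{k-1}$. The policy uses the second
execution except on the event $V$ that the first has no successful slot.

By Lemma~\ref{lem:poi}(b), there is an event $\mathcal E\supseteq V$ of
probability $v_{k-1}e^\Lambda$ such that $\mathcal E$, $\Phi_1$ and $\Phi_2$ are
mutually independent. Apply Lemma~\ref{lem:poi}(a) to $(\Phi_2,\mathcal E)$ with
$\gamma=1-\epsilon_{k-1}$. The resulting marking is independent of $\Phi_1$ and is
empty on $V$. Keep each mark of $\Phi_1$ independently with probability $\gamma$.
Together these form a covered $\theta_k$-marking of the proper subcells.

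If $k<k^*$, then $v_k\le e^{-\theta_kc_k\rho_k}$ by \eqref{eq:void}, and
Lemma~\ref{lem:poi}(b) supplies the marks on the cell itself. If $k=k^*$, then
$v_k=0$, so the cell may be marked. This completes the induction.

\emph{Step 4: conclusion.} If $k^*=\infty$, use a cell $[0,c_k]$ with $k\ge L$ and
$c_k\ge T$. If $k^*<\infty$, then $v_{k^*}=0$, so $P$ acts on the successive
level-$k^*$ cells by independent executions of \textsc{Run}, which we couple
separately. In both cases, thin the marks to parameter $\theta$.

It remains to bound $\theta$. By \eqref{eq:p} and $1/(1-e^{-z})\le1+1/z$,
\[
\sum_{k\le\ell}w_k\le c_\ell\rho_\ell+\frac{J_F(A,\delta)+1}{(1-\eta)^2},
\]
where the added $1$ accounts for using $\rho_0=0$ in place of $r(x_0)$. Since
$W_L=(1+\eta)W_\ell$ and $\eta\le1/16$,
\[
\frac1\theta\le\frac{1+\eta}{(1-\eta)^4}
\Big(J_F(A,\delta)+1+\frac A\eta+\frac A{\eta^5}\Big)
\le(1+7\eta)J_F(A,\delta)+\frac{2A}{\eta^5}.\qedhere
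\]
\end{proof}

We now turn to the competitor. The \emph{span} of a finished attempt is the
interval $[s,f]$ from its start to its completion. A \emph{profile} is a function
with $Q(a)=\int_0^aq$ for $a<a^*$ and $Q(a)=\infty$ for $a\ge a^*$. Here
$0\le a^*\le\infty$, and $q$ is non-negative, finite and non-decreasing on
$[0,a^*)$. The next lemma uses the standard thinning construction \cite{LS}.

\begin{lemma}\label{lem:thin}
Suppose that the cumulative hazard $H_e$ of each link is at most a profile $Q_e$.
Any causal policy can be realized together with independent unit-rate Poisson
processes $\Psi_e$ on $(0,\infty)^2$ so that the following holds. Every span
$[s,f]$ on link $e$ with $f-s<a_e^*$ contains a time $t$ for which some
$(t,z)\in\Psi_e$ satisfies $z\le q_e(t-s)$.
\end{lemma}
\begin{proof}
Let $\Prob(X'_e>a)=e^{-Q_e(a)}$. Couple $X_e'\le X_e$, and give each attempt an
independent copy of this pair. Say that an attempt \emph{ripens} when its attained
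service reaches $X'_e$. The policy does not observe ripening.

The same system can be generated as follows. An unripe attempt that is being
served at time $t$, with attained service $a$, ripens if $a=a_e^*$ or if $\Psi_e$
has a point $(t,z)$ with $z\le q_e(a)$. At that moment we draw $X_e$ from its
conditional law given $X'_e=a$.

To see that the two descriptions agree, condition on the policy's random seed and
on the history up to a ripening or a completion. Until the next such event, the
service schedule is deterministic. In both descriptions, unripe attempts in
service then ripen at hazard rate $q_e(a)$, and at the latest at $a_e^*$,
independently across links. Induction over these events shows that the laws are
equal.

A finished attempt ripened at some $t\in[s,f]$, with attained service $a\le t-s$.
The claim follows because $q_e$ is non-decreasing.
\end{proof}

With $\theta$ from Lemma~\ref{lem:key}, define the profile
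\[
G(a)=\theta\sum_{1\le k<k^*}(\rho_k-\rho_{k-1})(a-2c_k)^+
\qquad\text{for }a<a^*:=2c_{k^*},
\]
where $a^*=\infty$ if $k^*=\infty$. Its rate is $q(a)=0$ for $a<2c_1$, and
$q(a)=\theta\rho_k$ for $2c_k\le a<2c_{k+1}$.

\begin{lemma}\label{lem:G}
For all $x\ge x_0$, we have $G(Kx)\ge xr(x)\ge H(x)$.
\end{lemma}
\begin{proof}
Let $k\ge1$ be the smallest index with $x\le x_k$. If $\ell<k\le L$, replace $k$
by $L+1$. Then $\rho_k\ge r(x)$ and $x_k\le2^{d+1}x$, so
$2c_k\le4A\eta^{-4}x\le A\eta^{-5}x$. By \eqref{eq:K} and Lemma~\ref{lem:key},
$K-A\eta^{-5}\ge1/\theta$. Hence
$G(Kx)\ge\theta\rho_k(Kx-2c_k)\ge xr(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Since $F(x_0)\le x_0r(x_0)\le\delta$, we have $x_0\le\xi(\delta)$. The cumulative
hazard of a slowed link is $0$ for $a<K\xi(\delta)$ and $H(a/K)$ otherwise. By
Lemma~\ref{lem:G}, it is at most $G$. Realize $\pi$ as in Lemma~\ref{lem:thin}
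with these profiles.

For $k<k^*$, let each point $(t,z)\in\Psi_e$ with
$\theta\rho_{k-1}<z\le\theta\rho_k$ and $t\ge c_k$ put a mark on the level-$k$
cell just before the one containing $t$. Mark all cells of level $k^*$. This gives
$\theta$-markings that are independent across links.

Every span $[s,f]$ of $\pi$ contains a marked cell. If $f-s\ge2c_{k^*}$, it
contains a cell of level $k^*$. Otherwise, take the point $(t,z)$ of
Lemma~\ref{lem:thin}, and let $k$ be its level. From
$\theta\rho_{k-1}<z\le q(t-s)$ we get $t-s\ge2c_k$. The cell marked by this point
therefore lies in $[t-2c_k,t]\subseteq[s,f]$.

Fix $T$. Given the markings, generate the slots of $P$ independently on each link,
from the conditional law in Lemma~\ref{lem:key}. Then generate the rest of the
evolution of $P$ given its slots. Policy $P$ has its correct law, and every span
of $\pi$ in $[0,T]$ contains a successful slot of $P$ on the same link.

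As in \cite{BSS17}, we finish by forward induction over the deliveries of $\pi$.
Gateway arrivals are the same under both policies. Suppose that
$U_{i,\pi}\le U_{i,P}$ at all nodes before time $f$, and that $\pi$ delivers a
packet over $(i,j)$ with span $[s,f]$. Its stamp is at most
$U_{i,\pi}(s)\le U_{i,P}(s)$. The successful slot inside $[s,f]$ gives
$U_{j,P}(f)\ge U_{i,P}(s)$, so the inequality persists at time $f$.

Thus $\mathbf\Delta_P\le\mathbf\Delta_\pi^{K,\delta}$ on $[0,T]$ almost surely.
Since $T$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{app2}
For link lengths $\mathbf y=(y_e)$, let $D_j(\mathbf y)$ be the length of a
shortest path from $0$ to $j$. We compare both policies with such distances, using
two lemmas.

\begin{lemma}\label{lem:fpp}
Let $\phi_e$ be independent random non-decreasing maps with $\phi_e(t)\ge t$. Fix
$t_0$, and let $t_j$ be the minimum of $\phi_{e_n}\circ\dots\circ\phi_{e_1}(t_0)$
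over paths $(e_1,\dots,e_n)$ from $0$ to $j$. Let $\mathbf Y$ have independent
non-negative entries. If $\phi_e(t)-t\le_\st Y_e$ for all $e$ and $t$, then
$t_j-t_0\le_\st D_j(\mathbf Y)$. The same holds with both orders reversed.
\end{lemma}
\begin{proof}
Replace the maps, one at a time, by independent maps $t\mapsto t+Y_e$. When
treating $e=(i,i')$, condition on all the other maps. Removing a cycle from a walk
does not delay its arrival. Hence $t_i$ does not depend on $\phi_e$, and $t_j$
depends on $\phi_e$ only as a non-decreasing function of $\phi_e(t_i)$. Each
replacement therefore moves $t_j$ stochastically in the stated direction.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $\beta_e$ be independent Bernoulli variables with mean $e^{-\delta}$. For all
$\mathbf y\ge0$ and $h\ge0$,
\[
\E\big[D_j((\beta_ey_e)_e)\wedge h\big]\ge
e^{-\delta\omega}\big(D_j(\mathbf y)\wedge h\big).
\]
\end{lemma}
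\begin{proof}
Put $D=D_j(\mathbf y)\wedge h$. For $0\le t<D$, the links $(i,i')$ with
$D_i(\mathbf y)\le t<D_{i'}(\mathbf y)$ meet every path from $0$ to $j$. Let $C_t$
be the first minimal subset with this property, in some fixed order. Then
$|C_t|\le\omega$. A link $e$ belongs to $C_t$ for a set of $t$ of measure at most
$y_e$. Hence every path $\mathcal P$ from $0$ to $j$ satisfies
\[
\sum_{e\in\mathcal P}\beta_ey_e\ge\int_0^D\sum_{e\in\mathcal P\cap C_t}\beta_e\,dt
\ge\int_0^D\prod_{e\in C_t}\beta_e\,dt .
\]
The last integral is at most $h$, and its mean is at least $e^{-\delta\omega}D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For $s\ge0$, let $t_{j,\pi}(s)$ be the first time at which $U_{j,\pi}>s$. The time
$t_0(s)$ at the gateway is deterministic. Put $h(s)=(T-t_0(s))^+$. By Fubini's
theorem,
\begin{equation}\label{eq:fub}
T\big(\bar\Delta_{j,\pi}(T)-\bar\Delta_0(T)\big)
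=\E\int_0^T(U_0-U_{j,\pi})\,dt
=\int_0^T\E\big[(t_{j,\pi}(s)-t_0(s))\wedge h(s)\big]\,ds,
\end{equation}
where the integrand is $0$ if $h(s)=0$. Fix $s$ with $h=h(s)>0$. Let $Y_e$ be
independent, with $\Prob(Y_e>a)=e^{-G_e(a)}$.

\emph{Upper bound for $P$.} Let $\phi_e(t)$ be the earliest end of a successful
slot that starts at or after $t$. The level-$k$ cells inside $[t,t+a]$ have total
length at least $(a-2c_k)^+$, and there is at least one such cell if $a\ge2c_k$.
By Lemma~\ref{lem:key},
\[
\Prob(\phi_e(t)>t+a)\le\Prob(\text{no marked cell lies in }[t,t+a])\le e^{-G_e(a)}.
\]
Stamps larger than $s$ propagate along successful slots, so Lemma~\ref{lem:fpp}
gives
\begin{equation}\label{eq:up}
t_{j,P}(s)-t_0(s)\le_\st D_j(\mathbf Y).
\end{equation}

\emph{Lower bound for $\pi$.} On each link, put $Q(x)=\max\{G(Kx),xr(x_0)\}$. This
function is convex where it is finite, and it is a profile. We have
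$H(x)\le xr(x_0)\le\delta$ for $x\le x_0$. Together with Lemma~\ref{lem:G}, this
gives
\begin{equation}\label{eq:Q}
H(x)\le Q(x)\le G(Kx)+\delta\qquad\text{for all }x\ge0 .
\end{equation}
Realize $\pi$ as in Lemma~\ref{lem:thin} with the profiles $Q_e$, whose rates and
endpoints we denote by $q_e$ and $a_e^*$. Let
\[
\phi_e(t)=(t+a_e^*)\wedge
\inf\{t'\in(t,t+a_e^*):\ (t',z)\in\Psi_e\text{ for some }z\le q_e(t'-t)\}.
\]
These maps are independent and non-decreasing. An attempt started at or after $t$
cannot finish before $\phi_e(t)$. By \eqref{eq:Q},
\[
\Prob(\phi_e(t)-t>x)=e^{-Q_e(x)}\ge e^{-\delta}\,\Prob(Y_e/K>x).
\]
That is, $\phi_e(t)-t\ge_\st\beta_eY_e/K$, with $\beta_e$ as in
Lemma~\ref{lem:cut} and independent of $\mathbf Y$. A packet with stamp larger
than $s$ cannot leave the gateway before $t_0(s)$. Lemmas~\ref{lem:fpp}
and~\ref{lem:cut} and $K\ge1$ now give
\begin{equation}\label{eq:low}
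\E\big[(t_{j,\pi}(s)-t_0(s))\wedge h\big]\ge
e^{-\delta\omega}\,\E\big[D_j(\mathbf Y/K)\wedge h\big]\ge
\frac{e^{-\delta\omega}}{K}\,\E\big[D_j(\mathbf Y)\wedge h\big].
\end{equation}

Substituting \eqref{eq:up} and \eqref{eq:low} into \eqref{eq:fub} proves
\eqref{eq:thm2}, and hence $\Gamma_T(P)\le Ke^{\delta\omega}$. For (a), take
$\delta=1/(\omega\ln\omega)$ and use \eqref{eq:Kuniv}. For (b), take
$\delta=1/\omega$ and use \eqref{eq:Klaw}. The same choices work with
$M\ge\omega$ in place of $\omega$.
\end{proof}

\emph{Irregular laws.} Let each irregular link use the design for
$\max\{X_e,\varepsilon\}$, and write $r_\varepsilon$ for the corresponding
function $r$. For every fixed $x>0$, $r_\varepsilon(x)\to\infty$ as
$\varepsilon\to0$. For small $\varepsilon$ we thus have $x>x_0$, and
Lemma~\ref{lem:G} gives $\E Y_e\le Kx+K/r_\varepsilon(x)$. By \eqref{eq:Jbound},
$K$ stays bounded, so $\E Y_e\to0$.

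In the lower bound, use the profile with $a_e^*=0$ on these links. Then
\eqref{eq:low} holds with their $Y_e$ replaced by $0$. So \eqref{eq:thm2} holds
with the extra additive term $\sum_{e\text{ irregular}}\E Y_e$. This term tends to
$0$, uniformly in $T$. As $\bar\Delta_0(T)>0$, part (a) follows for all laws, with
$\varepsilon$ chosen small in terms of $\bar\Delta_0(T)$.

\section{Proof of Theorem~\ref{thm3}}\label{app3}
In both lower bounds, a \emph{relay} is a node whose only incoming link comes from
the gateway and has law $F$. We need three elementary estimates.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that the links to $n$ relays restart with the freshest packet
at all multiples of $y$. Suppose also that the gateway's age at these times is at
most $\zeta_1$, and that node $j$ is at least as fresh, $\zeta_2$ after each such
time, as these relays were at that time. Then, for all $t$,
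\[
\E\Delta_j(t)\le y\Big(2+\frac1{nH(y)}\Big)+\zeta_1+\zeta_2 .
\]
\item[(b)] Under any policy, the time in $[0,T]$ during which some relay of a
given set has age less than $y$ is at most $y(1+N)$. Here $N$ is the number of
deliveries to the set in $[0,T]$ with transmission time less than $y$.
\item[(c)] Under any causal policy, the expected number of deliveries on a link in
$[0,T]$ with transmission time in an interval $I$ is
\[
\E\sum_{\text{attempts}}\int_{I\cap(0,a]}\frac{dF(x)}{1-F(x^-)},
\]
where $a$ is the service attained by the attempt by time $T$. The measure in the
integral is at most $dH$, with equality if $F$ is continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Count rounds backward from the last one that ends by $t-\zeta_2$, adding
fictitious rounds before time $0$. The index $N'$ of the first round with a
delivery is geometric, with mean $1/(1-e^{-nH(y)})\le1+1/(nH(y))$. Moreover,
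$\Delta_j(t)\le y(1+N')+\zeta_1+\zeta_2$.

(b) If $t\ge y$, an age below $y$ at time $t$ requires an attempt that both
started and finished in $(t-y,t]$.

(c) For the $i$th attempt, let $\sigma$ be the service it would receive by time
$T$ if it never finished. By causality, $\sigma$ is independent of its
transmission time $X$, and $a=X\wedge\sigma$. Therefore
\[
\Prob(X\in I,\ X\le\sigma)=\E\int_I1\{x\le\sigma\}\,dF(x)
=\E\int_I1\{x\le a\}\,\frac{dF(x)}{1-F(x^-)}.
\]
Sum over $i$. The comparison with $dH$ at an atom is the inequality
$p\le-\ln(1-p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
\emph{The network.} Fix an integer $b\ge10$, and let $S$ be a large integer. Put
$\tau_k=(b^3S)^{k-1}$ for $1\le k\le S+1$. For $1\le k\le S$, put
\[
n_k=(b^4S)^{S-k},\qquad \mu_k=\frac1{b^3n_k\tau_k}.
\]
Then $\mu_{k+1}=b\mu_k$. Let $F$ have hazard rate $0$ on $[0,1)$, $\mu_k$ on
$[\tau_k,\tau_{k+1})$, and $\mu_S$ beyond $\tau_{S+1}$. The rate is
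non-decreasing, so $F$ is NBU. A packet is generated at every integer time and
reaches the gateway at once.

There are $R=b^2n_1$ relays. For each scale $k\le S$, partition the relays into
\emph{bundles} of size $n_k$, and partition these bundles into \emph{blocks} of
$b^2$ bundles. For every choice of $b$ bundles within one block, add a
\emph{monitor of scale $k$}. It is fed by each of the $bn_k$ chosen relays over a
link with constant transmission time $1$. The number of links is at most
\[
M_S=R(1+S2^{b^2}),\qquad\text{and}\qquad \ln M_S=(1+o(1))S\ln S
\]
for fixed $b$.

\emph{Each monitor alone can be served well.} For a monitor $j$ of scale $k$,
apply Lemma~\ref{lem:basic}(a) with $y=b\tau_k$, $n=bn_k$, $\zeta_1=0$ and
$\zeta_2=1$. Here $nH(y)\ge(b-1)/b^2\ge1/(b+2)$, so
\begin{equation}\label{eq:ded}
\inf_{\pi'}\bar\Delta_{j,\pi'}(T)\le b(b+5)\tau_k .
\end{equation}

\emph{Some scale is neglected.} Fix $\pi$ and $T\ge b\tau_{S+1}$. Let $f_i$ be the
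expected fraction of $[0,T]$ that a gateway link spends serving attempts with
attained service in $[\tau_i,\tau_{i+1})$, averaged over the $R$ links. Then
$\sum_if_i\le1$, so
\[
\sum_{k=1}^S\sum_{i\le k}b^{i-k}f_i\le\frac b{b-1}.
\]
Choose a scale $k$ whose inner sum is at most $b/((b-1)S)$. Consider the
deliveries with transmission time less than $\tau_{k+1}$. By
Lemma~\ref{lem:basic}(c), their expected number per bundle of scale $k$ is
\[
Tn_k\mu_k\sum_{i\le k}b^{i-k}f_i\le\frac b{b-1}\cdot\frac T{\tau_{k+1}} .
\]
Let $y\le\tau_{k+1}$. Call a bundle \emph{fresh} at time $t$ if one of its relays
has age less than $y$. By Lemma~\ref{lem:basic}(b), a uniformly chosen bundle is
fresh at a uniformly chosen time in $[0,T]$ with probability at most
\begin{equation}\label{eq:fresh}
\frac yT+\frac b{b-1}\cdot\frac y{\tau_{k+1}}
\le\frac{b+1}{b-1}\cdot\frac y{\tau_{k+1}} .
\end{equation}

\emph{The monitors of that scale are stale.} Suppose that a block has $Z$ fresh
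bundles. The fraction of its monitors that are fed by no fresh bundle is
\[
\prod_{i=0}^{b-1}\Big(1-\frac Z{b^2-i}\Big)^+\ge
\Big[\Big(1-\frac Z{b^2-b}\Big)^+\Big]^b .
\]
These monitors have age at least $y$. The right side is convex in $Z$. By Jensen's
inequality and \eqref{eq:fresh}, a uniformly chosen monitor of scale $k$ has age
at least $y$ at a uniformly chosen time with probability at least
\[
\Big[\Big(1-\frac{b(b+1)}{(b-1)^2}\cdot\frac y{\tau_{k+1}}\Big)^+\Big]^b .
\]
Integrate over $y\in[0,\tau_{k+1}]$. Some monitor $j$ of scale $k$ then has
\begin{equation}\label{eq:stale}
\bar\Delta_{j,\pi}(T)\ge\frac{(b-1)^2}{b(b+1)^2}\,\tau_{k+1}
\ge\Big(1-\frac9b\Big)S\cdot b(b+5)\tau_k .
\end{equation}

\emph{Part (a).} By \eqref{eq:ded} and \eqref{eq:stale},
$\Gamma_T(\pi)\ge(1-9/b)S$. Fix $b>9/\varepsilon$, and take the largest $S$ with
$M_S\le M$. Then $S=(1+o(1))\ln M/\ln\ln M$.

\emph{Part (b).} With the same $b$, take the largest $S$ with $\mu_1\ge2\delta$.
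Then $S=(1+o(1))\ln(1/\delta)/\ln\ln(1/\delta)$. Since
$F(2)=1-e^{-\mu_1}>\delta$, we have $\xi(\delta)\le2\le b\tau_k$ for all $k$.

In the slowed network, use rounds of length $\lceil K\rceil b\tau_k$. An attempt
finishes within its round whenever $X\le b\tau_k$. Hence \eqref{eq:ded} holds in
the slowed network with its right side multiplied by $\lceil K\rceil$. A policy
that satisfies \eqref{eq:thm1} for every competitor obeys all these bounds at
once. By \eqref{eq:stale}, this forces $\lceil K\rceil\ge(1-9/b)S$.
\end{proof}

\section{Proof of Theorem~\ref{thm4}}\label{app4}
Write $\kappa=\kappa_F(1/M)$. Let $z_1<\dots<z_m$ be the elements
$z\in2^{\mathbb Z}$ with $6/M\le zr(z)\le1$. They account for all but at most
three terms of $J_F(A,1/M)$, and each term is at most $1$. If $m=0$, then
$\kappa\le5$ and the claim is trivial, so assume $m\ge1$.

\emph{The network.} Let $R$ be the largest power of two with $3R\le M$, so that
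$R>M/6$. Make $R$ relays the leaves of a complete binary tree. Its links point
toward the root and have a small constant transmission time $\varepsilon$. A
packet is generated every $\varepsilon$ units of time and reaches the gateway at
once.

\emph{Each node alone can be served well.} Let $n_i\le R$ be the power of two with
$1\le n_iz_ir(z_i)<2$. Choose $y\le z_i$ with $H(y)/y\ge r(z_i)/2$, so that
$n_iH(y)\ge y/(2z_i)$. Let the tree links forward their freshest packets. By
Lemma~\ref{lem:basic}(a), a tree node with $n_i$ leaves can be given average age
at most
\[
2y+2z_i+\varepsilon(1+2\log_2R)\le5z_i .
\]
We fix $\varepsilon$ small enough for this to hold for all $i$, and smaller than
all the chosen $y$.

\emph{A good policy needs many fast deliveries.} Fix $\pi$ and
$T\ge80\kappa z_m$, and put $\Gamma=\Gamma_T(\pi)\ge1$. We may assume
$\Gamma\le\kappa$. Let $A$ be the power of two in $[10\Gamma,20\Gamma)$. Put
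$b_i=Az_i$ and $b_0=0$. Let $T\nu_i$ be the expected number of deliveries in
$[0,T]$ with transmission time at most $b_i$, averaged over the gateway links.

A node with $n_i$ leaves has average age at most $5\Gamma z_i\le b_i/2$. By
Markov's inequality, its age is below $b_i$ for an expected time of at least
$T/2$. Apply Lemma~\ref{lem:basic}(b) to its leaves, and average over the $R/n_i$
such nodes. This gives $T/2\le b_i(1+n_iT\nu_i)$. Since $b_i\le T/4$,
\begin{equation}\label{eq:need}
\nu_i\ge\frac1{4n_ib_i}\ge\frac{r(z_i)}{8A}.
\end{equation}

\emph{Fast deliveries take service time.} Suppose that $r(b_i)<\infty$. In
Lemma~\ref{lem:basic}(c) with $I=(b_{i-1},b_i]$, an attempt with attained service
$a$ contributes at most $1\{a>b_{i-1}\}(a\wedge b_i)\,r(b_i)$. Because
$b_1,b_2,\dots$ double,
\[
\sum_i1\{a>b_{i-1}\}(a\wedge b_i)\le3a .
\]
The attained services on a link add up to at most $T$. Therefore, with $\nu_0=0$,
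\begin{equation}\label{eq:budget}
\sum_{i=1}^m\frac{\nu_i-\nu_{i-1}}{r(b_i)}\le3 .
\end{equation}

The weights $1/r(b_i)$ are non-increasing. By summation by parts, the left side of
\eqref{eq:budget} is thus non-decreasing in each $\nu_i$, $i\ge1$. Substituting
\eqref{eq:need} gives $(J_F(A,1/M)-3)/(8A)\le3$. Hence
\[
\kappa\le A+J_F(A,1/M)\le25A+3\le503\,\Gamma ,
\]
which proves the theorem.\hfill$\square$

\end{document}
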